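\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\as}{\dim^\theta_{\mathrm{A}}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\pd}{\dim_{\mathrm{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\begin{equation}}
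\newcommand{\ee}{\end{equation}}

\title{Assouad dimension forces rectifiable exceptional sets for the box and packing dimensions of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We sharpen the projection theorems of Falconer, Fraser and Shmerkin. If $F\subseteq\rn$ has Assouad dimension $\alpha\in(0,m]$, we show that the $m$-dimensional subspaces onto which its upper box or packing dimension drops form a countably rectifiable set of codimension $\lfloor m-\alpha\rfloor+1$ in the Grassmannian, and that this is optimal. In the plane there are thus only countably many exceptions. The same method gives the optimal exceptional set estimate for the Assouad dimension of projections in every dimension, extending planar theorems of Orponen and Wu. We also find, for every Assouad spectrum, the best almost sure lower bound for the box and packing dimensions of projections.
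\end{abstract}

\section{Introduction and results}

Let $1\leq m<n$ be integers, let $G(n,m)$ be the $m(n-m)$-dimensional manifold of $m$-dimensional subspaces of $\rn$, and write $\pi_V$ for orthogonal projection onto $V$. By the theorems of Marstrand \cite{mar} and Mattila \cite{mat}, the Hausdorff dimension of a Borel set $F\subseteq\rn$ satisfies $\hd\pi_VF=\min\{m,\hd F\}$ for almost all $V\in G(n,m)$.

No such formula holds for box or packing dimensions. If $N_r(F)$ is the least number of sets of diameter at most $r$ needed to cover a non-empty bounded set $F$, its \emph{lower} and \emph{upper box dimensions} are
\[
\lbd F=\varliminf_{r\to0}\frac{\log N_r(F)}{-\log r},\qquad \ubd F=\varlimsup_{r\to0}\frac{\log N_r(F)}{-\log r}.
\]
The \emph{packing dimension} $\pd F$ of any set is the infimum of $\sup_j\ubd F_j$ over its countable covers by compact sets $F_j$. For each of these three notions, a set of dimension $t$ may have typical projections of dimension as low as $t/(1+(1/m-1/n)t)$, but no lower; see \cite{FH} and the survey \cite{survey}.

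The size of this drop is limited by local covering numbers. The \emph{Assouad dimension} $\ad F$ is the infimum of those $\alpha$ for which there is a constant $C$ with
\[
N_r(B(x,R)\cap F)\leq C(R/r)^\alpha\qquad(x\in F,\ 0<r<R).
\]
Requiring this only when $R=r^\theta<1$, for a given $\theta\in(0,1)$, defines the \emph{Assouad spectrum} $\as F$ \cite{FY}. The \emph{quasi-Assouad dimension} is $\qad F=\sup_\theta\as F$, see \cite{FHHTY}. For bounded sets,
\be\label{chain}
\pd F\leq\ubd F\leq\as F\leq\min\Big\{\frac{\ubd F}{1-\theta},\ \ad F\Big\}.
\ee
Falconer, Fraser and Shmerkin \cite{FFS} proved that for each $\theta$ and almost all $V$,
\be\label{ffs1}
\ubd\pi_VF\geq\ubd F-\max\Big\{0,\ \sup_{\theta'<\theta}\dim_{\rm A}^{\theta'}F-m,\ (\ad F-m)(1-\theta)\Big\},
\ee
so that typically there is no drop if $\qad F\leq m$. When $\qad F<m$ they also showed that
\be\label{ffs2}
\hd\{V:\ubd\pi_VF<\ubd F\}\leq m(n-m)-(m-\qad F).
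\ee
Both results hold for lower box and packing dimensions too. More recently, Zhang \cite{zhang} strengthened \eqref{ffs1} for box dimensions using intermediate dimensions, and Angelini \cite{angelini} gave a version for measures.

In the plane, much smaller exceptional sets are known in some related problems. Orponen \cite{orp1} showed that $\ad\pi_VF\geq\min\{1,\ad F\}$ outside a set of directions of Hausdorff dimension zero, and in \cite{orp2} he proved a similar result for the packing dimension of projections of Ahlfors regular sets. Wu \cite{wu} showed that these exceptional sets are countable, and weakened Ahlfors regularity to a uniformity condition on local entropy. Our first two theorems apply in all dimensions and assume no regularity.

Call a set \emph{$r$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\R^r$. For $r=0$ this means countable, and for $r<0$ we take it to mean empty. An $r$-rectifiable set has Hausdorff and packing dimension at most $r$. All sets $F$ below are non-empty.

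\begin{thm}\label{main}
Let $1\leq k\leq m<n$ be integers. If $F\subseteq\rn$ is bounded then
\[
\Big\{V\in G(n,m):\ubd\pi_VF<\frac{k}{\max\{k,\ad F\}}\,\ubd F\Big\}
\]
is $\big(m(n-m)-(m-k+1)\big)$-rectifiable. For Borel $F$ the same is true with $\pd$ in place of $\ubd$.
\end{thm}

\begin{thm}\label{assouad}
Let $F\subseteq\rn$ and $0<u\leq\min\{m,\ad F\}$. Then $\{V\in G(n,m):\ad\pi_VF<u\}$ is $r$-rectifiable, where
\be\label{rvalue}
r=m(n-m)-\big(\lfloor\ad F-u\rfloor+1\big)\big(m-\lceil u\rceil+1\big).
\ee
\end{thm}

The third theorem is the optimal form of \eqref{ffs1}. Put $\beta_F(\theta)=(1-\theta)\as F$ for $0<\theta<1$ and $\beta_F(\theta)=0$ for $\theta\geq1$. For $s>0$ and $t\geq0$, and with $a^+=\max\{a,0\}$, let
\be\label{Phi}
\Phi_s(t,\beta)=\sup_{\lambda>0}\ \frac1\lambda\inf_{0<\theta\leq\lambda}\big\{(t-\beta(\theta))^++s(\lambda-\theta)\big\}.
\ee

\begin{thm}\label{spectrum}
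If $F\subseteq\rn$ is bounded then
\be\label{specbound}
\ubd\pi_VF\geq\Phi_m(\ubd F,\beta_F)\quad\text{for almost all }V\in G(n,m).
\ee
For $0<s<m$, the inequality with $\Phi_s$ in place of $\Phi_m$ holds outside a set of Hausdorff dimension at most $m(n-m)-(m-s)$. The same is true for $\lbd$ and, when $F$ is Borel, for $\pd$. For each of the three dimensions, \eqref{specbound} is attained for every value of the dimension and every Assouad spectrum that a bounded set can have together.
\end{thm}

We record three consequences.

\begin{cor}\label{preserve}
If $F\subseteq\rn$ is bounded and $0<\ad F\leq m$, then $\ubd\pi_VF=\ubd F$ outside an $r$-rectifiable subset of $G(n,m)$, where
\[
r=m(n-m)-\lfloor m-\ad F\rfloor-1.
\]
In particular, for $n=2$ there are at most countably many exceptions. For Borel $F$ the same is true for $\pd$.
\end{cor}

\begin{proof}
Take $k=\lceil\ad F\rceil$ in Theorem \ref{main}, and recall that projections do not increase these dimensions.
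\end{proof}

In terms of the Assouad dimension, \eqref{ffs2} gives codimension $m-\ad F$. Corollary \ref{preserve} replaces this by the next strictly larger integer, and bounds the packing dimension of the exceptional set as well.

\begin{cor}\label{question}
For every $F\subseteq\rn$, the inequality $\ad\pi_VF\geq\min\{m,\ad F\}$ holds outside an $(m(n-m)-1)$-rectifiable subset of $G(n,m)$.
\end{cor}

\begin{proof}
There is nothing to prove if $\ad F=0$. Otherwise take $u=\min\{m,\ad F\}$ in Theorem \ref{assouad}.
\end{proof}

Fraser \cite[Question 17.8.1]{book} asked whether this exceptional set has dimension at most $m(n-m-1)$. Selmi \cite{selmi} showed that the answer is negative for $m\geq2$, leaving open the case $m=1$, $n\geq3$, and the correct bound in general. Corollary \ref{question} settles both points.

\begin{cor}\label{harmonic}
Let $F\subseteq\rn$ be bounded and $\alpha=\max\{m,\qad F\}$. For almost all $V\in G(n,m)$,
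\[
\ubd\pi_VF\geq\frac{\ubd F}{1+(1/m-1/\alpha)\ubd F}.
\]
The same is true for $\lbd$ and, when $F$ is Borel, for $\pd$.
\end{cor}

\begin{proof}
Let $t$ be the dimension of $F$. Since $\beta_F(\theta)\leq\alpha(1-\theta)^+$, the infimum in \eqref{Phi} with $s=m$ and $\lambda=1-t/\alpha+t/m$ is at least $t$.
\end{proof}

Thus the examples of \cite[Lemma 3.1]{FFS} are extremal. The choice $\lambda=1$ in \eqref{Phi} already implies \eqref{ffs1}. For box dimensions these inequalities overlap with those of Zhang \cite{zhang}, and we claim no priority for Corollary \ref{harmonic}. The point of Theorem \ref{spectrum} is that no estimate using only the dimension and the spectrum can be better.

Section 4 shows that Theorem \ref{assouad} and Corollary \ref{preserve} are sharp in all dimensions. It also shows that in the plane Theorem \ref{main} is sharp for $\ad F>1$, and fails if $\ad$ is replaced by $\qad$. Our proof of Theorem \ref{main} follows a single sequence of scales, and gives no analogue for lower box dimension.

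\section{Entropy profiles and proofs of Theorems \ref{main} and \ref{assouad}}

We attach to $F$ a function on the Grassmannian that bounds the dimensions of its projections from below. We then show that, at an exceptional subspace, this function jumps in all but a few directions. The idea of proving such a jump is due to Wu \cite{wu}, in the one-parameter setting. We also use the local entropy averages of Hochman and Shmerkin \cite{HS}, and a form of Furstenberg's CP-processes and dimension conservation \cite{fur}. The subspaces $S$ and $U$ below are modelled on the saturated and concentrated subspaces of Hochman's inverse theorem \cite{hoch}. We do not need that theorem, because the convolutions that arise here gain only a bounded amount of entropy.

Logarithms are to base 2. We write $[z]_q$ for the half-open dyadic cube of side $2^{-q}$ containing $z$, and $H_q(\mu)$ for the entropy of a measure $\mu$ with respect to these cubes. The entropy and mutual information of random variables are denoted by $H$ and $I$. For a dyadic cube $Q$, let $T_Q$ be the homothety taking $Q$ to the unit cube, and let $\mu^Q$ be the image of $\mu|_Q/\mu(Q)$ under $T_Q$. We use freely that a conditional entropy of $[Z]_q$ changes by $O(1)$, uniformly in $q$, if $Z$ is moved by $O(2^{-q})$, translated by a vector determined by the conditioning, or mapped by a fixed linear injection.

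Fix integers $K_\ell\to\infty$ and random points $\xi_\ell$ with values in finite subsets $E_\ell$ of a fixed ball in $\rn$. Assume that, for some $t$ and $\alpha$ and every $\e>0$,
\be\label{data}
\frac{H([\xi_\ell]_{K_\ell})}{K_\ell}\to t,\qquad N_r(B(x,R)\cap E_\ell)\leq C_\e(R/r)^{\alpha+\e}\quad\text{for all }\ell,\ x,\ 0<r<R.
\ee
Fix a non-principal ultrafilter on $\mathbb N$. For a bounded array $c_{\ell,i}$, let $\langle c_{\ell,i}\rangle$ be the limit of $K_\ell^{-1}\sum_{i=0}^{K_\ell-1}c_{\ell,i}$ along the ultrafilter. For a linear map $P$ on $\rn$ define the \emph{entropy profile}
\[
d(P)=\varlimsup_{q\to\infty}\frac1q\big\langle H\big([P\xi_\ell]_{i+q}\mid[\xi_\ell]_i\big)\big\rangle.
\]
This depends only on the kernel of $P$. Since $[\xi_\ell]_i$ determines $[P\xi_\ell]_i$ up to boundedly many choices,
\[
H([P\xi_\ell]_{i+q})-H([P\xi_\ell]_i)\geq H\big([P\xi_\ell]_{i+q}\mid[\xi_\ell]_i\big)-O(1).
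\]
The sum of the left side over $0\leq i<K_\ell$ is $qH([P\xi_\ell]_{K_\ell})+O(q^2)$. Hence
\be\label{averages}
\varlimsup_{\ell\to\infty}\frac{\log N_{2^{-K_\ell}}(\pi_VE_\ell)}{K_\ell}\geq d(\pi_V)\qquad(V\in G(n,m)).
\ee

We work in coordinates. For an $m\times(n-m)$ matrix $M$, let $P_M(x,y)=x+My$ on $\R^m\times\R^{n-m}$, and write $d(M)=d(P_M)$. The smooth chart $M\mapsto(\ker P_M)^\perp$ and those obtained by permuting the coordinates cover $G(n,m)$, so it suffices to prove rectifiability in one chart.

Call a matrix $A$ \emph{flat at $M$} if there are matrices $A_i\to A$ and integers $L_i\to\infty$ with
\[
d(M+2^{-L_i}A_i)\to d(M).
\]
Let $\cT(M)$ be the linear span of the matrices that are flat at $M$.

\begin{lma}\label{cone}
For each integer $r\leq m(n-m)$, the set $\{M:\dim\cT(M)\leq r\}$ is $r$-rectifiable.
\end{lma}

\begin{proof}
We may assume $r\geq0$. Give the space of matrices its Euclidean norm and fix a countable dense family of its $r$-dimensional subspaces. If $\dim\cT(M)\leq r$, some $W$ in this family satisfies $|\pi_WA|>|A|/2$ for all non-zero $A\in\cT(M)$. There is then $j\in\mathbb N$ such that
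\[
|M'-M|+|d(M')-d(M)|<1/j\quad\Longrightarrow\quad|\pi_W(M'-M)|\geq|M'-M|/2.
\]
Indeed, otherwise we could write a sequence of counterexamples as $M+2^{-L_i}A_i$ with $1\leq|A_i|<2$, and a limit point $A$ of $(A_i)$ would be flat and non-zero with $|\pi_WA|\leq|A|/2$.

Split the matrices $M$ with a given pair $(W,j)$ into countably many sets, on each of which $M$ and $d(M)$ vary by less than $1/(2j)$. On each such set $\pi_W$ is injective with Lipschitz inverse.
\end{proof}

The main work is to bound $\dim\cT(M)$. In the next statement $h$ and $h'$ play the roles of the local dimensions of the projection and of its fibres.

\begin{prop}\label{key}
For each $M$ there are, on some probability space, random variables $h,h'\geq0$ and random linear subspaces $S\subseteq\R^m$ and $U\subseteq\R^{n-m}$ such that
\[
\E h=d(M),\qquad\E(h+h')=t,
\]
and almost surely
\[
h+h'\leq\alpha,\qquad h\geq\dim S,\qquad h'\leq\dim U,\qquad AU\subseteq S\ \text{ for all }A\in\cT(M).
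\]
In particular, almost surely
\be\label{codim}
\dim\cT(M)\leq m(n-m)-(m-\dim S)\dim U.
\ee
\end{prop}

\begin{proof}
\emph{Step 1: a stationary model.}
Write $\xi_\ell=(\xi_\ell',\xi_\ell'')\in\R^m\times\R^{n-m}$. Let $\tau$ be uniform on $[0,1)^n$ and independent of $\xi_\ell$, and put $\zeta_\ell=(P_M\xi_\ell,\xi_\ell'')+\tau$. For $j\geq1$, let $a^\ell_j\in\Lambda=\{0,1\}^n$ be the $j$th binary digit of the fractional part of $\zeta_\ell$. Let $\mu^\ell_j\in\mathcal P(\Lambda^{\mathbb N})$ be the conditional law of $(a^\ell_{j+1},a^\ell_{j+2},\ldots)$ given $\tau$ and $[\zeta_\ell]_j$. For $j\leq0$ give $a_j^\ell$ and $\mu_j^\ell$ arbitrary fixed values.

On the compact metrisable space $\Omega=(\Lambda\times\mathcal P(\Lambda^{\mathbb N}))^{\mathbb Z}$, let $\PP$ be the weak limit along the ultrafilter of
\[
\frac1{K_\ell}\sum_{i=0}^{K_\ell-1}\mathrm{law}\big((a^\ell_{i+j},\mu^\ell_{i+j})_{j\in\mathbb Z}\big).
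\]
Then $\PP$ is shift invariant. Denote the coordinates of $\omega\in\Omega$ by $(a_j,\mu_j)$, and let $\cF_j$ be generated by those of index at most $j$. All $\sigma$-algebras are taken modulo null sets. We have:
\begin{itemize}
\item[(a)] the $a_j$ are independent and uniform on $\Lambda$;
\item[(b)] $\mu_j$ is the conditional law of $(a_{j+1},a_{j+2},\ldots)$ given $\cF_j$;
\item[(c)] $\cF_{j+1}=\cF_j\vee\sigma(a_{j+1})$;
\item[(d)] almost surely $\mu_0$ charges at most $C'_\e2^{(\alpha+\e)q}$ cylinders of length $q$, for all $q$ and $\e>0$.
\end{itemize}
Here (a) holds because $\zeta_\ell$ is uniform modulo $\mathbb Z^n$. For (b), let $v$ be a word of length $q$ and $\psi$ a continuous function of finitely many coordinates of index at most $j$. The identity
\[
\E\big(\psi\cdot(1_{\{a_{j+1}\cdots a_{j+q}=v\}}-\mu_j[v])\big)=0
\]
has a continuous integrand and so passes to the limit. The closed relation $\mu_j[a_{j+1}v]=\mu_j[a_{j+1}]\mu_{j+1}[v]$ also passes to the limit, and $\mu_j[a_{j+1}]>0$ almost surely by (b). This gives (c). Finally, (d) is a closed condition, and holds before the limit by \eqref{data}.

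Write $a_j=(x_j,y_j)\in\{0,1\}^m\times\{0,1\}^{n-m}$ and
\[
X_j=\sum_{i\geq1}2^{-i}x_{j+i},\qquad Y_j=\sum_{i\geq1}2^{-i}y_{j+i}.
\]
By (a), these points almost surely avoid the boundaries of all dyadic cubes. For every matrix $A$,
\be\label{model}
t=H(a_1\mid\cF_0),\qquad d(M+A)=\varlimsup_{q\to\infty}\frac1qH\big([X_0+AY_0]_q\mid\cF_0\big).
\ee
Indeed, $H(a_1\mid\cF_0)$ is the integral of a continuous function of $\mu_0$. It therefore equals $\langle H([\zeta_\ell]_{i+1}\mid[\zeta_\ell]_i,\tau)\rangle$, which telescopes to $t$. After truncating $X_0$ and $Y_0$ to $q$ digits, the same reasoning gives
\[
H\big([X_0+AY_0]_q\mid\cF_0\big)=\big\langle H\big([P_A\zeta_\ell]_{i+q}\mid[\zeta_\ell]_i,\tau\big)\big\rangle+O(1).
\]
Now $P_A\zeta_\ell=P_{M+A}\xi_\ell+P_A\tau$, and given $\tau$ each of $[\zeta_\ell]_i$ and $[\xi_\ell]_i$ determines the other up to boundedly many choices. This proves \eqref{model}.

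\medskip
\emph{Step 2: projected measures and fibre measures.}
For integers $i$ and $i\leq j\leq\infty$, let $\cF_{i,j}=\cF_i\vee\sigma(x_l:l\leq j)$. These $\sigma$-algebras increase in both indices. Put $\cF_{-\infty,j}=\bigcap_{i\leq j}\cF_{i,j}$, and define
\[
\rho_j=\text{law of $X_j$ given }\cF_{-\infty,j},\qquad\nu_j=\text{law of $Y_j$ given }\cF_{j,\infty}.
\]
These are stationary sequences of random measures, and almost surely
\be\label{zoom}
\rho_{j+q}=\rho_j^{[X_j]_q},\qquad\nu_{j+q}=\nu_j^{[Y_j]_q}.
\ee
The second identity follows from (c). The first holds for the conditional laws given $\cF_{i,j}$ and $\cF_{i,j+q}$, and we let $i\to-\infty$, using reverse martingale convergence and the fact that $\rho_j([X_j]_q)>0$ almost surely.

The $\sigma$-algebra $\cI$ of shift-invariant events lies in every $\cF_i$, since for $G\in\cI$ the norm $\|1_G-\PP(G\mid\cF_i)\|_1$ is independent of $i$ and tends to zero as $i\to\infty$. Set
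\[
h=\E(H_1(\rho_0)\mid\cI),\qquad h'=\E(H_1(\nu_0)\mid\cI).
\]
The chain rule for entropy and \eqref{zoom} give
\be\label{linear}
\E(H_q(\rho_j)\mid\cI)=qh,\qquad\E(H_q(\nu_j)\mid\cI)=qh'.
\ee
Revealing first $x_1,\ldots,x_q$ and then $y_1,\ldots,y_q$, and using (c) and stationarity, we get
\[
qH(a_1\mid\cF_0)=H(a_1,\ldots,a_q\mid\cF_0)=\sum_{j=0}^{q-1}H(x_1\mid\cF_{-j,0})+\sum_{j=0}^{q-1}H(y_1\mid\cF_{0,q-j}).
\]
The first sum is $H([X_0]_q\mid\cF_0)$. By martingale convergence, the two sums divided by $q$ tend to $\E h$ and $\E h'$. So $\E h=d(M)$ and $\E(h+h')=t$ by \eqref{model}. The same calculation applies to $\PP$ conditioned on any $G\in\cI$ of positive probability, and then (d) gives $\E(h+h'\mid G)\leq\alpha$. Thus $h+h'\leq\alpha$ almost surely.

For $f\in C_c^\infty((0,1)^m)$ write $b_f(\rho)=\int\nabla f\,d\rho$, and let
\[
S_j=\{v\in\R^m:v\cdot b_f(\rho_j)=0\text{ for all }f\},\qquad U_j=\operatorname{span}\{y-y':y,y'\in\operatorname{spt}\nu_j\}.
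\]
A countable $C^1$-dense family of functions $f$ suffices to define $S_j$, and $U_j$ is the range of the covariance matrix of $\nu_j$, so both are measurable. By \eqref{zoom}, $S_j\subseteq S_{j+1}$ and $U_j\supseteq U_{j+1}$. The laws of their dimensions do not depend on $j$. Hence almost surely $S_j=S$ and $U_j=U$ for all $j$, where $S$ and $U$ are $\cI$-measurable.

As $\nu_0$ is carried by a translate of $U$, we have $H_q(\nu_0)\leq q\dim U+O(1)$, so $h'\leq\dim U$ by \eqref{linear}. Next, the $\rho_0$-integral of a bump function is unchanged when it is translated along $S$ within the open unit cube. Taking a constant multiple of $r^{-\dim S}$ disjoint translates shows that $\rho_0(B(x,r))=O_x(r^{\dim S})$ for each $x$ in the open cube, which carries $\rho_0$. By Fatou's lemma, $\varliminf_qH_q(\rho_0)/q\geq\dim S$. The conditional form of Fatou's lemma and \eqref{linear} now give $h\geq\dim S$.

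It remains to show that $AU\subseteq S$ almost surely for each fixed flat matrix $A$, since finitely many such matrices span $\cT(M)$.

\medskip
\emph{Step 3: a flat direction gives bounded entropy growth.}
We claim that there is a constant $C$, depending only on $n$ and $A$, such that for every $q$ there is $L$ with
\be\label{bounded}
\E H_q(\rho_L*A\nu_0)\leq\E H_q(\rho_L)+C.
\ee
Here $A\nu_0$ is the image of $\nu_0$ under $A$. Take $A_i$ and $L=L_i$ from the definition of flatness, with $|A_i-A|\leq2^{-q}$, and let $Z=X_0+2^{-L}A_iY_0$. For $j\geq0$, the vector $2^{L+j}Z$ differs from $X_{L+j}+A_iY_j$ by an $\cF_{j,L+j}$-measurable vector. Therefore
\begin{align*}
H\big([Z]_{L+j+q}\mid[Z]_{L+j},\cF_0\big)&\geq H\big([Z]_{L+j+q}\mid\cF_{j,L+j}\big)-O(1)\\
&\geq H\big([X_L+AY_0]_q\mid\cF_{0,L}\big)-O(1),
\end{align*}
where the last step uses stationarity. Summing over $j=0,q,2q,\ldots$ and using \eqref{model},
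\be\label{nearby}
H\big([X_L+AY_0]_q\mid\cF_{0,L}\big)\leq q\,d(M+2^{-L}A_i)+O(1).
\ee
The implied constants depend only on $n$ and $A$.

For large $L$, the variables $[X_L]_q$ and $[Y_0]_q$ are almost independent given $\cF_{0,L}$. Indeed, for dyadic cubes $Q,Q'$ of side $2^{-q}$, conditioning first on $\cF_{0,\infty}$ gives
\[
\PP(X_L\in Q,\,Y_0\in Q'\mid\cF_{0,L})=\E\big(1_Q(X_L)\,\nu_0(Q')\mid\cF_{0,L}\big).
\]
By stationarity, the $L^1$ distance from this to $\rho_L(Q)\nu_0(Q')$ is at most
\[
2\big\|\nu_0(Q')-\E(\nu_0(Q')\mid\cF_{0,L})\big\|_1+\big\|\PP(X_0\in Q\mid\cF_{-L,0})-\rho_0(Q)\big\|_1.
\]
This tends to zero as $L\to\infty$, by forward and reverse martingale convergence.

If both summands are truncated to $q$ digits, at a cost of $O(1)$, the entropy of their sum becomes a uniformly continuous function of these finitely many probabilities. So, for fixed $q$ and large $i$, the left side of \eqref{nearby} is $\E H_q(\rho_L*A\nu_0)+O(1)$. By flatness and \eqref{linear}, $q\,d(M+2^{-L}A_i)$ tends to $q\,d(M)=\E H_q(\rho_L)$. This proves \eqref{bounded}.

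\medskip
\emph{Step 4: bounded growth gives translation invariance.}
Fix $f\in C_c^\infty((0,1)^m)$. Constants may now depend on $f$ as well. Let $p\in\mathbb N$, $J=2^{4p}$ and $q=(J+1)p$, and take $L$ as in \eqref{bounded}. Given $\omega$, choose independent points $\chi$ and $\eta$ with laws $\rho_L$ and $\nu_0$, and let $\Theta=[\chi+A\eta]_q$. Translating $\rho_L$ changes its entropy by $O(1)$, so \eqref{bounded} gives $I(\eta;\Theta\mid\omega)\leq C$. By the chain rule there is a non-random $j\in\{p,2p,\ldots,Jp\}$ with
\[
I\big([\eta]_{j+p};\Theta\mid[\eta]_j,\omega\big)\leq C/J.
\]
Given $\omega,\chi,\eta$, choose $\eta'$ according to $\nu_0$ conditioned on the cube $[\eta]_j$. Let $\lambda_y$ be the law of $\Theta$ given $\omega$ and the event $\eta\in[y]_{j+p}$. Comparing $\lambda_\eta$ and $\lambda_{\eta'}$ with the law of $\Theta$ given $\omega$ and $[\eta]_j$, the inequalities of Pinsker and Jensen yield the total variation bound
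\be\label{pinsker}
\E\|\lambda_\eta-\lambda_{\eta'}\|\leq CJ^{-1/2}=C2^{-2p}.
\ee

Fix $\omega,\eta,\eta'$ for the moment, and put $v=A(\eta-\eta')$, so that $|v|\leq C2^{-j}$. Let
\[
g=\sum_Q\operatorname{sign}\big(v\cdot b_f(\rho_L^Q)\big)\,f\circ T_Q,
\]
summed over the dyadic cubes $Q$ of side $2^{p-j}$ with $\rho_L(Q)>0$. The terms have disjoint supports, so $g$ is smooth on $\R^m$ and its derivatives of order $i=0,1,2$ are bounded by $C2^{i(j-p)}$.

Regard $\lambda_y$ as a measure on the centres of the cubes of side $2^{-q}$. For $y\in\{\eta,\eta'\}$,
\[
\Big|\int g(x+Ay-A\eta')\,d\rho_L(x)-\int g(z-A\eta')\,d\lambda_y(z)\Big|\leq C2^{j-p}(2^{-j-p}+2^{-q})\leq C2^{-2p}.
\]
Subtracting the two cases,
\[
\Big|\int\big(g(x+v)-g(x)\big)\,d\rho_L(x)\Big|\leq C\|\lambda_\eta-\lambda_{\eta'}\|+C2^{-2p}.
\]
By Taylor's theorem, the integral on the left equals
\[
2^{j-p}\sum_Q\rho_L(Q)\,\big|v\cdot b_f(\rho_L^Q)\big|+O(2^{-2p}).
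\]
Multiply by $2^p$, take expectations and use \eqref{pinsker}. With $\tilde\rho=\rho_L^{[\chi]_{j-p}}$, we obtain
\be\label{small}
\E\big|2^j(\eta-\eta')\cdot A^{\mathsf T}b_f(\tilde\rho)\big|\leq C2^{-p}.
\ee

Given $\omega$, $\chi$ and $[\eta]_j$, the vector $2^j(\eta-\eta')$ lies in $U$ and is the difference of two independent samples from $\tilde\nu=\nu_0^{[\eta]_j}$. Define
\[
\kappa(\nu,U)=\min_{e\in U,\ |e|=1}\iint|e\cdot(y-y')|\,d\nu(y)\,d\nu(y'),
\]
with $\kappa=1$ if $U=\{0\}$. Then \eqref{small} implies
\[
\E\big(\kappa(\tilde\nu,U)\,|\pi_UA^{\mathsf T}b_f(\tilde\rho)|\big)\leq C2^{-p}.
\]
Since $U$ is $\cI$-measurable, \eqref{zoom} shows that $(\tilde\rho,U)$ has the law of $(\rho_{L+j-p},U)$, and hence that of $(\rho_0,U)$. Likewise $(\tilde\nu,U)$ has the law of $(\nu_0,U)$. By Markov's inequality, for all $\e,\delta>0$,
\[
\PP\big(|\pi_UA^{\mathsf T}b_f(\rho_0)|>\e\big)\leq\PP\big(\kappa(\nu_0,U)<\delta\big)+\frac{C2^{-p}}{\e\delta}.
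\]
By the definition of $U$, $\kappa(\nu_0,U)>0$ almost surely. Letting $p\to\infty$ and then $\delta\to0$, we find that $b_f(\rho_0)$ is almost surely orthogonal to $AU$. Applying this to a countable dense family of functions $f$ gives $AU\subseteq S$.

Finally, the matrices mapping $U$ into $S$ form a subspace of codimension $(m-\dim S)\dim U$, which gives \eqref{codim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=\ubd F$ and $\alpha=\ad F$. Choose $K_\ell\to\infty$ and $2^{-K_\ell}$-separated sets $E_\ell\subseteq F$ with $2^{(t+o(1))K_\ell}$ points, and let $\xi_\ell$ be uniform on $E_\ell$. Then \eqref{data} holds, and $\ubd\pi_VF\geq d(\pi_V)$ by \eqref{averages}.

Put $c=k/\max\{k,\alpha\}$, and suppose that $\dim\cT(M)\geq m(n-m)-(m-k)$. By \eqref{codim}, almost surely either $U=\{0\}$ or $\dim S\geq k$. In the first case $h'=0$, and in the second $h\geq k\geq c\alpha$. In both cases $h\geq c(h+h')$, and taking expectations gives $d(M)\geq ct$. Hence
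\[
\{M:d(M)<ct\}\subseteq\{M:\dim\cT(M)\leq m(n-m)-(m-k+1)\},
\]
and Lemma \ref{cone} gives the result for upper box dimension.

Now let $F$ be Borel and $\gamma<\pd F$. There is a non-empty compact $E\subseteq F$ with $\ubd(E\cap O)\geq\gamma$ for every open set $O$ meeting $E$, see \cite{JP} and \cite[Lemma 2.8.1]{BP}. Apply the first part to the sets $E\cap O$, with $O$ in a countable basis. Since $\ad(E\cap O)\leq\ad F$, for $V$ outside a rectifiable set of the stated dimension we have $\ubd\pi_V(E\cap O)\geq c\gamma$ for all open $O$ meeting $E$. If compact sets $F_j$ cover $\pi_VF$, then by Baire's theorem some $\pi_V^{-1}F_j$ contains one of these sets $E\cap O$. Thus $\pd\pi_VF\geq c\gamma$. Let $\gamma$ increase to $\pd F$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{assouad}]
Let $\alpha=\ad F$. There are points $z_\ell\in F$, radii $R_\ell>0$ and integers $K_\ell\to\infty$ such that $R_\ell^{-1}\big((F\cap B(z_\ell,R_\ell))-z_\ell\big)$ contains a $2^{-K_\ell}$-separated set $E_\ell$ with $2^{(\alpha+o(1))K_\ell}$ points. With $\xi_\ell$ uniform on $E_\ell$, \eqref{data} holds with $t=\alpha$. As $\pi_V(F\cap B(z_\ell,R_\ell))\subseteq\pi_VF\cap B(\pi_Vz_\ell,R_\ell)$, \eqref{averages} gives $\ad\pi_VF\geq d(\pi_V)$.

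Since $t=\alpha$, in Proposition \ref{key} we have $h+h'=\alpha$ almost surely. If $d(M)<u$, then with positive probability $h<u$ and $h'>\alpha-u$. On this event $\dim S\leq\lceil u\rceil-1$ and $\dim U\geq\lfloor\alpha-u\rfloor+1$. So $\dim\cT(M)\leq r$ by \eqref{codim}, and Lemma \ref{cone} completes the proof.
\end{proof}

\section{Dimension profiles and proof of Theorem \ref{spectrum}}

As in \cite{FFS}, we estimate capacities by spreading mass evenly over a separated set. The gain comes from letting the separation differ from the scale of the kernel.

For a bounded set $E$ and $s,r>0$, define the capacity $C^s_r(E)$ by
\[
\frac1{C_r^s(E)}=\inf_\mu\iint\min\Big\{1,\frac{r^s}{|x-y|^s}\Big\}\,d\mu(x)\,d\mu(y),
\]
where $\mu$ ranges over probability measures on the closure of $E$. Replacing $N_r$ by $C_r^s$ in the definitions of the box dimensions gives the \emph{dimension profiles} $\lbd^s$ and $\ubd^s$. Replacing $\ubd$ by $\ubd^s$ in the definition of packing dimension gives $\pd^s$.

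\begin{thm}[{\cite[Theorems 1.1 and 1.2]{profile}}]\label{profiles}
Let $F\subseteq\rn$ be bounded. Then $\ubd\pi_VF=\ubd^mF$ for almost all $V\in G(n,m)$, and for $0<s<m$,
\[
\hd\{V:\ubd\pi_VF<\ubd^sF\}\leq m(n-m)-(m-s).
\]
The corresponding statements hold for $\lbd$ and, when $F$ is Borel, for $\pd$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Let $t$ be the relevant dimension of $F$, let $0<s\leq m$, and put $g(\theta)=(t-\beta_F(\theta))^+$. Fix $\lambda,\e>0$, and let $\phi$ be the infimum in \eqref{Phi} for this $\lambda$. Since $\as F\geq t$, we have $g(\theta)\leq t\theta$, and so $\phi\leq s\lambda$. Choose an integer $J>s\lambda/\e$ and put $\theta_i=i\lambda/J$.

Suppose that $0<\delta<1$ and that a bounded set $E\subseteq F$ has a $\delta$-separated subset with at least $\delta^{\e-t}$ points. Let $\mu$ be the uniform probability measure on this subset. Using the definition of the spectrum when $\theta_i<1$, the separation when $\theta_i\geq1$, and the trivial bound $\mu\leq1$, we get
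\[
\mu(B(x,\delta^{\theta_i}))\leq C\delta^{g(\theta_i)-2\e}\qquad(x\in E,\ 1\leq i\leq J),
\]
with $C$ independent of $\delta$. Take $r=\delta^\lambda$. Splitting into annuli, for $x\in E$,
\begin{align*}
\int\min\Big\{1,\frac{r^s}{|x-y|^s}\Big\}d\mu(y)&\leq\mu(B(x,r))+\sum_{i=1}^{J-1}\delta^{s(\lambda-\theta_{i+1})}\mu(B(x,\delta^{\theta_i}))+\delta^{s(\lambda-\theta_1)}\\
&\leq C'\delta^{\phi-3\e}.
\end{align*}
Therefore $C_r^s(E)\geq r^{-(\phi-3\e)/\lambda}/C'$.

If $t=\lbd F$, this applies to $E=F$ for all small $\delta$. If $t=\ubd F$, it applies to $E=F$ along a sequence $\delta\to0$. If $t=\pd F$ and compact sets $F_j$ cover $F$, then some $E=F\cap F_j$ has $\ubd E>t-\e$, so $\ubd^sF_j\geq(\phi-3\e)/\lambda$. In each case the $s$-dimensional profile of $F$ is at least $(\phi-3\e)/\lambda$, and hence at least $\Phi_s(t,\beta_F)$. Theorem \ref{profiles} gives the stated bounds. That they are attained is shown in Lemma \ref{sharpspec} below.
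\end{proof}

\section{Sharpness of the bounds}

We begin with Theorem \ref{assouad}. If $\ad F-u\geq n-m$ the exceptional set is empty, because $F\subseteq\pi_VF+V^\perp$. In all other cases \eqref{rvalue} is attained. Taking $u=\alpha\leq m$ in the next lemma shows that Corollary \ref{preserve} is sharp too. For flat sets this rank obstruction appears in \cite{selmi}.

\begin{lma}\label{sharprect}
Let $0<u\leq\min\{m,\alpha\}$ and $\alpha-u<n-m$. There is a compact $F\subseteq\rn$ with $\pd F=\ubd F=\ad F=\alpha$ such that $\ad\pi_VF<u$ for all $V$ in a submanifold of $G(n,m)$ of dimension \eqref{rvalue}.
\end{lma}

\begin{proof}
Let $F=[0,1]^{\lceil\alpha\rceil-1}\times E$, placed in the first $\lceil\alpha\rceil$ coordinates, where $E\subseteq[0,1]$ is compact and Ahlfors regular of dimension $\alpha-\lceil\alpha\rceil+1$. Put $a=\lceil u\rceil-1$ and $b=\lfloor\alpha-u\rfloor+1$. Then $a<m$, $b\leq n-m$ and $a+b\leq\lceil\alpha\rceil$. Let $W$ be the span of the first $a+b$ coordinate vectors. The $V$ for which $\pi_V|_W$ has rank $a$ form a non-empty submanifold of codimension $b(m-a)$; this standard fact is proved in \cite[Section 2]{selmi}.

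Fix such a $V$. If $a+b=\lceil\alpha\rceil$, then $\pi_VF$ lies in a subspace of dimension $a<u$. Otherwise the cube factor projects into a subspace $W'$ of dimension at most $\lceil\alpha\rceil-1-b$. Then $\pi_VF$ lies in $W'$ or in a bi-Lipschitz copy of $W'\times E$, so $\ad\pi_VF\leq\alpha-b<u$.
\end{proof}

The remaining examples use restricted binary expansions, as do those of \cite{FFS}. For $D\subseteq\mathbb N$ let $X_D=\{\sum_{i\in D}e_i2^{-i}:e_i\in\{0,1\}\}$. For integers $0\leq i\leq j$, counting dyadic cubes gives
\be\label{digits}
\log\sup_xN_{2^{-j}}\big(B(x,2^{-i})\cap X_D^n\big)=n\,\#(D\cap(i,j])+O(1),
\ee
with a constant depending only on $n$. By \cite[Lemma 3.2]{FFS}, $\pd X_D^n=\ubd X_D^n$ is $n$ times the upper density of $D$, and $\ad X_D^n$ is $n$ times its upper Banach density.

The next lemma shows that the planar case of Theorem \ref{main} cannot be improved when $\ad F>1$. Taking $t\leq1$, it also shows that Corollary \ref{preserve} fails for the quasi-Assouad dimension. Orponen and Ren \cite{OR} found a related contrast between regular and almost regular sets.

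\begin{lma}\label{sharpplane}
Let $1<\alpha\leq2$ and $0<t<\alpha$. There is a compact $F\subseteq\R^2$ with $\pd F=\ubd F=\qad F=t$ and $\ad F=\alpha$ such that $\ubd\pi_VF\leq t/\alpha$ for uncountably many $V\in G(2,1)$.
\end{lma}

\begin{proof}
Let $k_j=j!$ and $\gamma=t/\alpha$. Let $D$ consist, for each $j\geq1$, of the integers in $[k_{2j},k_{2j+2})$ whose residue modulo $k_{2j-1}$ lies in $[0,\gamma k_{2j-1})$. Then $D$ has density $\gamma$ and is a union of runs whose lengths tend to infinity. Hence $D'=D\cap\{\lfloor2i/\alpha\rfloor:i\in\mathbb N\}$ has density $t/2$ and upper Banach density $\alpha/2$. Put $F=X_{D'}^2$. Since the density of $D'$ exists, \eqref{digits} gives $\as F=t$ for all $\theta$. So $F$ has the stated dimensions.

It suffices to show that $\ubd(X_D+cX_D)\leq\gamma$ for each of the uncountably many numbers $c=\sum_lc_l2^{-k_{2l-1}}$ with $c_l\in\{0,1\}$. Let $k_{2j}\leq K<k_{2j+2}$. Every point of $X_D+cX_D$ is within $O(K2^{-K})$ of a sum $\sum_{i\leq K}e_i2^{-i}$, where the $e_i$ are integers in $[0,j+2]$ that vanish outside
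\[
D^*=D\cup\bigcup_{l\leq j+1}(D+k_{2l-1}).
\]
The three intervals $[1,2k_{2j-1}]$, $[k_{2j},k_{2j}+k_{2j-1}]$ and $[k_{2j+1},k_{2j+1}+k_{2j}]$ contain $o(K)$ integers up to $K$. Any other $i\in D^*\cap[1,K]$ is a shift of an element from the part of $D$ with period $p$, where $p=k_{2j-3}$ if $i<k_{2j}$ and $p=k_{2j-1}$ otherwise. Each shift is either a multiple of $p$ or is $o(p)$, so the residue of $i$ modulo $p$ is at most $(\gamma+o(1))p$.

Thus $D^*\cap[1,K]$ is covered by $O(K/k_{2j-3})$ disjoint intervals containing $(\gamma+o(1))K$ integers in total. An interval of $w$ integers contributes at most $(j+2)2^w$ possible values to the sum. There are therefore at most $2^{(\gamma+o(1))K}$ sums, as required.
\end{proof}

Finally we show that \eqref{specbound} is always attained. The upper box dimension is determined by the spectrum, by \eqref{chain}, and a single set serves for all three dimensions. Building sets from a prescribed spectrum in this way follows an idea of Rutar \cite{rutar}.

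\begin{lma}\label{sharpspec}
Let $G\subseteq\rn$ be non-empty and bounded, $\beta=\beta_G$, $T=\ubd G$ and $0\leq t\leq T$. There is a compact $F\subseteq\rn$ with $\beta_F=\beta$, $\ubd F=T$ and $\lbd F=\pd F=t$ such that, for every $V\in G(n,m)$,
\[
\ubd\pi_VF\leq\Phi_m(T,\beta),\qquad\max\{\lbd\pi_VF,\ \pd\pi_VF\}\leq\Phi_m(t,\beta).
\]
\end{lma}

\begin{proof}
Set $\beta(0)=T$, which by \eqref{chain} is the limit of $\beta$ at $0$. For $0\leq a<b$,
\be\label{subadd}
0\leq\beta(a)-\beta(b)\leq b\,\beta(a/b)\leq n(b-a).
\ee
When $0<a<b<1$, the middle inequality follows by covering a ball of radius $r^a$ first at scale $r^b$ and then at scale $r$, and the outer ones are immediate. The other cases follow by monotonicity and by letting $a\to0$.

For $u\in\{t,T\}$ and $K\in\mathbb N$, let $f(i)=K(u-\beta(i/K))^+$. By \eqref{chain} and \eqref{subadd}, $f$ is non-decreasing and $n$-Lipschitz, equals $uK$ on $[K,\infty)$, and satisfies $f(j)\leq uj$ and $f(j)-f(i)\leq j\beta(i/j)$ for $0\leq i<j$. Define
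\[
D(u,K)=\{i>\sqrt K:\lfloor f(i)/n\rfloor>\lfloor f(i-1)/n\rfloor\},\qquad E(u,K)=X_{D(u,K)}^n.
\]
The set $E=E(u,K)$ is finite, contains $0$ and lies in $[0,2^{-\lfloor\sqrt K\rfloor}]^n$. By \eqref{digits}, uniformly in $K$, $x$ and $V$,
\be\label{pieces}
\begin{gathered}
N_{2^{-j}}(E)\leq C2^{uj},\qquad N_{2^{-j}}(B(x,2^{-i})\cap E)\leq C2^{j\beta(i/j)},\\
N_{2^{-j}}(\pi_VE)\leq C\min_{0\leq i\leq j}2^{f(i)+m(j-i)}\leq C'2^{j\Phi_m(u,\beta)}.
\end{gathered}
\ee
For the second line, cover $E$ by cubes of side $2^{-i}$, cover the projection of each at scale $2^{-j}$, and take $\lambda=j/K$ in \eqref{Phi}.

With $K_l=2^{4^l}$ and $D=\bigcup_lD(t,K_l)$, put
\[
F_1=\bigcup_KE(t,K),\qquad F_2=\bigcup_lE(T,K_l),\qquad F_3=X_D^n,\qquad F=F_1\cup F_2\cup F_3.
\]
Then $F$ is compact. At scale $2^{-j}$, the pieces of $F_1$ and $F_2$ with $K\geq j^2$ lie in a single cube. If $l$ is maximal with $\sqrt{K_l}\leq j$, then $F_3$ is within $O(2^{-j})$ of a union of at most $2^{nK_{l-1}}\leq2^{n\sqrt j}$ translates of $E(t,K_l)$. So the bounds \eqref{pieces} hold, up to factors $2^{o(j)}$, for $F_1\cup F_3$ with $u=t$ and for $F$ with $u=T$. In particular $\beta_F\leq\beta$ and $\ubd\pi_VF\leq\Phi_m(T,\beta)$. Applying \eqref{digits} to $E(T,K_l)$ with $j=K_l$ and $i=\lceil\theta K_l\rceil$ gives $\beta_F(\theta)\geq\beta(\theta)$. Hence $\beta_F=\beta$ and $\ubd F=T$.

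Next, $N_{2^{-K}}(E(t,K))\geq2^{tK-O(\sqrt K)}$ for every $K$, so $\lbd F\geq t$. When $j=\sqrt{K_l}$ we have $N_{2^{-j}}(F_2)=2^{o(j)}$, and these scales give $\lbd F\leq t$ and $\lbd\pi_VF\leq\Phi_m(t,\beta)$. Lastly, $F_1\cup F_2$ is countable and $D$ has upper density $t/n$. So $\pd F=\pd F_3=t$ and $\pd\pi_VF\leq\ubd\pi_VF_3\leq\Phi_m(t,\beta)$.
\end{proof}

\end{document}
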